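\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\fa{\mathfrak{a}}
\newcommand\avg{\operatorname{avg}}

\begin{document}

\title[Singular time-fractional SPDEs]
{A global renormalization theory for time-fractional stochastic partial differential equations driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

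\begin{abstract}
We construct global solutions to singular time-fractional stochastic partial differential equations of the type
$$
\partial^{\alpha}_t u=\Delta u-u^n+\partial^{\beta}_t W_t
$$
on the torus $\bT^d$. Here $n\geq3$ is odd, $\dot W$ is space-time white noise, $0<\alpha<2$ and $\beta<\alpha+1/2$. The Sobolev space theory stops at the dimension $d_0=4-2(2\beta-1)^+/\alpha$, from which on the solution is a distribution. We prove that, with deterministic counterterms, the regularized solutions converge on every finite time interval, with all moments. For $\beta\leq1$ the result covers the whole subcritical range
$$
d_0\leq d<d_0+4/(n-1),
$$
provided that the power $n$ is at most energy-critical when $\alpha>1$. For $\beta>1$ it holds under explicit additional inequalities. When $\alpha>1$ there is no maximum principle, and the global bound comes from a Liouville theorem for the fractional diffusion-wave equation.

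In particular, the cubic equation forced by white noise is globally well posed for $d=3$, $2/3<\alpha<2$ and for $d=4$, $1<\alpha<2$. A forcing by L\'evy processes can be added.
\end{abstract}

\maketitle

\section{Introduction}

Let $W_t$ be a cylindrical Wiener process on $L_2(\bT^d)$, where $\bT^d=(\bR/2\pi\bZ)^d$, and let $n\geq3$ be odd. This article gives a meaning to, and solves for all times, the time-fractional stochastic partial differential equation (SPDE)
\begin{equation}\label{main}
\partial^{\alpha}_tu=\Delta u-u^n+\partial^{\beta}_tW_t,\quad t>0;\qquad u(0)=u_0,\quad 1_{\alpha>1}\partial_tu(0)=1_{\alpha>1}v_0 .
\end{equation}
The time derivatives are of Caputo type, and
$$
\alpha\in(0,2),\qquad \beta<\alpha+1/2 .
$$
Equations with this linear part were derived in \cite{CKK} as models of random transport in media with memory.

Their $L_p$-theory was built by Kim, Kim and Lim \cite{KKL} for Wiener processes and by Kim and Park \cite{KP} for L\'evy processes. Both works end with space-time white noise, and both must restrict the dimension. In the Gaussian case the restriction is
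$$
d<d_0:=4-\frac{2(2\beta-1)^+}{\alpha}.
$$
Sharper estimates cannot remove it. For $d\geq d_0$ the solution of the linear equation is only a distribution, of regularity just below $-a$, where
\begin{equation}\label{a}
a:=(d-d_0)/2,
\end{equation}
and so $u^n$ is undefined. Scaling suggests that \eqref{main} should nevertheless be renormalizable as long as $a<2/(n-1)$. The number of divergences is unbounded as $a$ approaches this value. We prove renormalizability up to this threshold when $\beta\leq1$, and we prove that the solutions do not explode. For $\alpha>1$ we assume that the power is at most energy-critical. The conditions for all $\beta$ are listed in Assumption \ref{asm}.

Three features separate \eqref{main} from the case $\alpha=\beta=1$. First, the part of the Green function living at unit scale decays only like $t^{-1-\alpha}$, so its moments are finite only below the scaled order $2$. Near the threshold, the renormalization uses all of them. Second, the linear solution is not stationary, and for $\beta<1$ its correlations in time are not integrable. Third, for $\alpha>1$ the equation has no maximum principle. We handle the first two points by estimating an effective force through its Malliavin derivative. For the third, we show that an explosion would produce a nonzero bounded ancient solution of the deterministic equation, and we rule this out by a nonlocal energy estimate.

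We now describe the earlier work. Function-valued solutions of time-fractional SPDEs are treated in \cite{CHN,CKK,KKL,KP}. Singular ones have been considered only recently. Kuo and Matetski \cite{KM} solve a one-dimensional Burgers-type equation by rough paths. Zhang and Yin \cite{ZY} use paracontrolled calculus, for $\alpha\leq1$, to solve a one-dimensional Burgers-type equation globally and the two-dimensional generalized parabolic Anderson model locally. We know of no previous result for a fractional time derivative that allows arbitrarily many divergences, nor of a global result for a singular equation with $1<\alpha<2$.

For $\alpha=1$ the local theory is due to \cite{D,GIP,H,Ku}. Global bounds for cubic equations in the full subcritical regime were obtained in \cite{CMW} and, for the fractional Laplacian, in \cite{DGR,EW}. These bounds use the maximum principle.

Our proof borrows three ideas. The effective force and its flow equation are due to Duch \cite{D}, and the truncated form with a remainder is from Duch, Gubinelli and Rinaldi \cite{DGR}. These works estimate cumulants. We use instead the spectral gap inequality, as was done for regularity structures in \cite{HS,LOTT}. The reduction of large fields to the deterministic equation by scaling was carried out for the heat operator by Chevyrev and Gubinelli \cite{CG}, who list nonlocal operators as an open problem. We combine it with the classical blow-up and Liouville method of \cite{GS,PQS}.

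Section 2 introduces the function spaces and states the main result, Theorem \ref{thm main}. Section 3 contains the estimates of the kernel and of the effective force, and the Liouville theorem. The main result is proved in Section 4. Examples and an application to L\'evy forcing are given in Section 5.

We close with notation. For $z=(t,x)\in\bR^{1+d}$ and $\mu>0$ put
$$
|z|=|t|^{\alpha/2}+|x|,\qquad \mu z=(\mu^{2/\alpha}t,\mu x),\qquad d_\alpha=d+2/\alpha .
$$
The ball of radius $\mu$ for the metric $|z-z'|$ is $B_\mu(z)$, and $\avg_B$ is the average over $B$. For a multi-index $\fa=(\fa_0,\dots,\fa_d)$ we write $D^\fa_\mu=(\mu^{2/\alpha}\partial_t)^{\fa_0}\prod_j(\mu\partial_{x^j})^{\fa_j}$. For a kernel $K$ we write $K_\mu(z)=\mu^{-d_\alpha}K(\mu^{-1}z)$, and the same symbol denotes convolution with it. Functions on $\bT^d$ are regarded as periodic functions on $\bR^d$. The Fourier variables are $(\tau,\xi)$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\sigma(D)$ is the spatial Fourier multiplier with symbol $\sigma$. An operator is \emph{causal} if its output up to any time depends only on its input up to that time. We write $A\lesssim B$ for $A\leq CB$.

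\section{Main results}

For $\theta\geq0$, let $D^\theta_t$ be the causal convolution operator with symbol $(i\tau)^\theta$. On functions vanishing for $t<0$ it is the Riemann--Liouville derivative, and on such functions $D_t^{-\theta}$ denotes the Riemann--Liouville integral. For $\theta\in(0,1)$,
\begin{equation}\label{marchaud}
D^\theta_tv(t)=c_\theta\int_0^\infty\frac{v(t)-v(t-h)}{h^{1+\theta}}\,dh,\qquad c_\theta>0 .
\end{equation}
Put $L=D^\alpha_t-\Delta$. For a test function $\psi$, the function $L^*\psi$ is $O(|t|^{-1-\alpha})$ and vanishes after the support of $\psi$. Hence $Lu$ is defined for every bounded $u$ on a half-space $\{t<T\}$.

Let $q_{\alpha,\beta}(t,x)$ be the kernel with spatial Fourier transform $t^{\alpha-\beta}E_{\alpha,1+\alpha-\beta}(-t^\alpha|\xi|^2)$, where $E$ is the Mittag-Leffler function. Its Laplace transform in time is $\lambda^{\beta-1}/(\lambda^\alpha+|\xi|^2)$. Let $G$ denote space-time convolution with $1_{t>0}q_{\alpha,1}$. This is the causal inverse of $L$, and (see \cite[Section 3]{KKL2})
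\begin{equation}\label{G}
\|q_{\alpha,1}(t,\cdot)\|_{L_1}\leq Ct^{\alpha-1}.
\end{equation}
For an even, finitely supported $\sigma:\bZ^d\to\bR$ define
$$
X^\sigma(t)=1_{t>0}\int_0^tq_{\alpha,\beta}(t-s)*\sigma(D)\,dW_s .
$$
This Gaussian field has finitely many modes. Since $\beta<\alpha+1/2$, it is locally H\"older continuous, with all moments.

Next we define the norms. Let $N$ be a large integer. For a smooth function $\varphi$ and a distribution $f$, put
\begin{gather*}
[\varphi]_\mu(z)=\max_{|\fa|\leq N}\sup_{B_\mu(z)}|D^\fa_\mu\varphi|,\\
\{f\}_\mu(z)=\sup\big\{|(f,\psi)|:\psi\in C^\infty_c(B_\mu(z)),\ [\psi]_\mu(z)\leq\mu^{-d_\alpha}\big\}.
\end{gather*}
Their suprema over $z$ are denoted by $\|\varphi\|_\mu$ and $\|f\|^*_\mu$. We write $\|\varphi\|_{\mu,T}$ if the derivatives are taken only on $\{t\leq T\}$, and $\|f\|^*_{\mu,T}$ if only test functions supported in $\{t<T\}$ are used. For $c>0$, $\cC^{-c}(T)$ is the space-time H\"older space with the norm $\sup_{\mu\leq1}\mu^c\|f\|^*_{\mu,T}$.

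\begin{assumption}\label{asm}
The number $a$ in \eqref{a} is nonnegative, and the following hold.

(i) $a<a_*:=2/(n-1)$.

(ii) $2na<d_\alpha$.

(iii) If $\alpha>1$, then $(n-1)(d-2)\leq4$ and $(n-1)a<1+1/\alpha$.
\end{assumption}

Let $\Psi\in C^\infty_c(\bR^d)$ be real and even, and let $\varepsilon\in(0,1]$. The regularized and renormalized form of \eqref{main} is
\begin{equation}\label{reg}
\partial^\alpha_tu=\Delta u-u^n+\sum_{m=1,3,\dots,n-2}C^m_\varepsilon(t)u^m+\partial_t^\beta\,\Psi(\varepsilon D)W_t,
\end{equation}
with the same initial data. The number $\Psi(0)$ is the intensity of the noise, and \eqref{main} corresponds to $\Psi(0)=1$. Put $X_\varepsilon=X^{\Psi(\varepsilon\cdot)}$. Let $U_0=u_0+1_{\alpha>1}tv_0$ for $t\geq-1$, cut off smoothly so that it vanishes for $t\leq-2$. Then $U=U_0+G(1_{t>0}\Delta U_0)$ solves the linear initial value problem on $t>0$. A \emph{solution} of \eqref{reg} is a continuous periodic function $u$ such that
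\begin{equation}\label{mild}
u=U+X_\varepsilon+Gf,\qquad f=1_{t>0}\Big(-u^n+\sum_mC^m_\varepsilon u^m\Big).
\end{equation}

The following is our main theorem.

\begin{theorem}\label{thm main}
Let Assumption \ref{asm} hold and $u_0,v_0\in C^2(\bT^d)$. There are deterministic continuous functions $C^m_\varepsilon$ on $[0,\infty)$, independent of $u_0$ and $v_0$, such that the following holds for all $T<\infty$, $p<\infty$ and $b>a$, with $N=N(\alpha,\beta,d,n,b)$.

(i) Almost surely, \eqref{reg} has a unique solution $u_\varepsilon$ on $[0,\infty)$.

(ii) As $\varepsilon\to0$, $u_\varepsilon$ and $X_\varepsilon$ converge in $L_p(\Omega;\cC^{-b}(T))$, and the nonlinear term $f_\varepsilon$ in \eqref{mild} converges in $L_p(\Omega;\cC^{-nb}(T))$. The limits satisfy $u=U+X+Gf$, and
$$
\bE\|u\|^p_{\cC^{-b}(T)}+\bE\|f\|^p_{\cC^{-nb}(T)}\leq C\big(1+\|u_0\|_{C^2}+\|v_0\|_{C^2}\big)^{C},
$$
where $C$ does not depend on the initial data.

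(iii) If $na<2$, then $u_\varepsilon-X_\varepsilon$ converges in $L_p(\Omega;C([0,T]\times\bT^d))$.

(iv) The limit depends on $\Psi$ only through $\Psi(0)$. The map $(\Psi(0),u_0,v_0)\mapsto u$ is continuous into $L_p(\Omega;\cC^{-b}(T))$. For $\Psi(0)=0$, $u$ is the solution of $\partial^\alpha_tu=\Delta u-u^n$.
\end{theorem}

By (iv), the renormalization does not destroy the nonlinearity.

\begin{remark}
Condition (i) of Assumption \ref{asm} is subcriticality. Condition (ii) says that the $n$-th power of the covariance of $X$ is locally integrable by power counting; see \cite{Hv} for what happens to such equations otherwise. The first inequality in (iii) says that the power is at most energy-critical. The second excludes a divergent multiple of $\partial_tu$, and it follows from (ii) unless $(n,d)=(3,4)$ or $(5,3)$.

If $\beta\leq1$, then $a+2\leq d_\alpha/2$. In this case (ii) follows from (i), and the second inequality in (iii) follows from the first. We do not prove ill-posedness outside Assumption \ref{asm}, and we leave the energy-supercritical case with $\alpha>1$ open.
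\end{remark}

\begin{remark}
The counterterms are given by \eqref{counter}. As usual, they are one choice among many that differ by finite corrections. They depend on time because $X_\varepsilon$ starts from zero, as in the wave equation \cite{GKO}. Here this dependence is substantial. For $\beta<1$, the transform of $q_{\alpha,\beta}(t)$ is asymptotic to $c\,t^{-\beta}|\xi|^{-2}$ with $c\neq0$. So if $d\geq4$, even the difference $\bE X_\varepsilon(2,x)^2-\bE X_\varepsilon(1,x)^2$ diverges.
\end{remark}

\section{Key estimates}

Fix $T$. It is enough to treat $b>a$ close to $a$, so we assume that the strict inequalities in Assumption \ref{asm} hold with $b$ in place of $a$. Put
$$
\delta=2-(n-1)b>0,
$$
and fix $\gamma<2$ with $\gamma>1$ and $\gamma>(n-1)b$.

Take $J\in C^\infty_c(B_1(0)\cap\{t>0\})$, even in $x$, with integral one and with vanishing moments of orders $1,2,3$. Then $-\mu\partial_\mu J_\mu=Q_\mu$ for a kernel $Q$ that annihilates polynomials of degree at most $3$, and
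$$
1-J_\mu=\int_0^\mu Q_\nu\,\frac{d\nu}{\nu}.
$$
Put $K=GQ$ and $\cK_\mu=Q_\mu G$. By scaling, $\cK_\mu=\mu^2K_\mu$. All these operators are causal.

\begin{lemma}\label{lem kernel}
For all $\fa$ and $\theta\geq0$,
$$
\int(1+|z|)^\gamma|D^\fa_1K|\,dz+\int|D_t^\theta D^\fa_1K|\,dz<\infty .
$$
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of Fourier transforms of functions in $L_1((1+|z|)^\gamma dz)$. For a Schwartz function $\psi$ we have $D^\alpha_t\psi=O(|t|^{-1-\alpha})$. Since $\gamma\alpha/2<\alpha$, the symbol $(i\tau)^\alpha+|\xi|^2$ belongs locally to $\mathcal A$. It vanishes only at the origin because $\alpha<2$. By the Wiener--L\'evy theorem for Beurling algebras \cite{RS}, its reciprocal belongs locally to $\mathcal A$ away from the origin.

Cut $\hat K=\hat Q/((i\tau)^\alpha+|\xi|^2)$ smoothly into pieces supported where $|\tau|^{\alpha/2}+|\xi|\sim2^j$, $j\in\bZ$. Dilated to $j=0$, the $j$-th piece is the product of $2^{-2j}$, a fixed element of $\mathcal A$, and a dilate of $\hat Q$. On the unit annulus, each derivative of the last factor is $O(2^{4j})$ for $j\leq0$ and decays faster than any power of $2^{-j}$ for $j>0$. Undoing the dilation multiplies the norm by at most $\max(1,2^{-\gamma j})$. As $\gamma<2$, the norms are summable, also after multiplication by a monomial. In the unweighted algebra the same argument admits the factor $(i\tau)^\theta$.
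\end{proof}

For $\nu\leq\mu$ we have
\begin{equation}\label{scale}
[\varphi]_\nu\leq[\varphi]_\mu,\qquad \{f\}_\mu(z)\lesssim\avg_{B_{2\mu}(z)}\{f\}_\nu,\qquad\{\varphi f\}_\mu\lesssim[\varphi]_\mu\{f\}_\mu .
\end{equation}
The middle inequality follows by cutting the test function with a partition of unity at scale $\nu$. Cutting the kernel in the same way gives
\begin{equation}\label{schauder}
[\cK_\mu f]_\mu(z)\lesssim\mu^2\int\{f\}_\mu(z-\mu y)K^*(y)\,dy,
\end{equation}
where $K^*(y)=\max_{|\fa|\leq2N}\sup_{B_2(y)}|D^\fa_1K|$. By Lemma \ref{lem kernel} and the Sobolev embedding, $(1+|y|)^\gamma K^*(y)$ is integrable.

We turn to the noise. Let $\chi=1_{[0,T]}(t)$, and let $\chi_1(t)$ be smooth, equal to $1$ for $t\leq T$ and to $0$ for $t\geq T+1$. Put
$$
Y_\mu=\chi_1Q_\mu X^\sigma,\qquad \|v\|_{M_\mu}=\sup_z\avg_{B_\mu(z)}|v| .
$$
For $g$ in the unit ball of $L_2(\bR_+\times\bT^d)$, let $\cD_g$ be the Malliavin derivative in the direction $g$. Thus $\cD_gY_\mu=\chi_1\cK_\mu D_t^{\beta-1}\sigma(D)g$.

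\begin{lemma}\label{lem noise}
Let $b_0>a$ be close to $a$. There exist $\kappa\in(0,1)$ and $r>nb_0$ such that, if
\begin{equation}\label{class}
|\sigma(\xi)|\leq\Lambda\langle\xi\rangle^\kappa,
\end{equation}
then
\begin{equation}\label{CM}
\big\|[\cD_gY_\nu]_\nu\big\|_{M_\mu}\leq C\nu^{-b_0}(\nu/\mu)^r,\qquad\nu\leq\mu\leq1 .
\end{equation}
For each $\kappa'>0$, all moments of $\sup_{\nu\leq1}\nu^{b_0+\kappa'}\|Y_\nu\|_\nu$ are finite. The bounds are uniform in $g$, and in $\sigma$ satisfying \eqref{class}.
\end{lemma}

\begin{proof}
Write $\sigma(D)g=\nu^{-\kappa}(1-\nu^2\Delta)g_\nu$. By Plancherel's theorem, $\|g_\nu\|_{L_2}\lesssim\Lambda$.

\textbf{Case 1}. Let $\beta\geq1$. By Lemma \ref{lem kernel}, $[\cD_gY_\nu]_\nu\lesssim\nu^{2-\kappa-2(\beta-1)/\alpha}w_\nu|g_\nu|$ for an integrable kernel $w$. By the inequalities of Young and H\"older, the left side of \eqref{CM} is at most a constant times
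$$
\nu^{2-\kappa-2(\beta-1)/\alpha}\mu^{-d_\alpha/2}=\nu^{-a-\kappa}(\nu/\mu)^{d_\alpha/2}.
$$
Take $r=d_\alpha/2$ and $\kappa=b_0-a$.

\textbf{Case 2}. Let $\beta<1$, and take $q\geq2$ with $1/q>(\beta-1/2)^+$. By Young's inequality, $\tilde g=1_{t\leq T+1}D_t^{\beta-1}g_\nu$ is bounded in $L_q(\bR;L_2(\bT^d))$. By causality, $[\cD_gY_\nu]_\nu\lesssim\nu^{2-\kappa}w_\nu|\tilde g|$. We obtain the bound $\nu^{2-\kappa}\mu^{-r}$ with $r=d/2+2/(\alpha q)$. As $1/q\downarrow(\beta-1/2)^+$ we have $r\downarrow a+2$, and $a+2>nb_0$. Choose $q$ and $\kappa$ with $r-2+\kappa\leq b_0$.

With $\mu=\nu$, \eqref{CM} shows that the Gaussian variables $D^\fa_\nu Y_\nu(z)$ have standard deviation $O(\nu^{-b_0})$. The same holds for $\nu\partial_\nu Y_\nu$, since its kernel has the same support and moment properties as $Q$. Up to periodicity, the support of $Y_\nu$ is covered by $O(\nu^{-d_\alpha})$ balls of radius $\nu$. Apply the Sobolev embedding in $(\log\nu,z)$ on each ball and each dyadic range of $\nu$, and sum the $p$-th moments with $p>d_\alpha/\kappa'$.
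\end{proof}

Now we define the effective force. Fix an integer $I$ with $(I+1)\delta>2+b$. For $1\leq i\leq I$ and $0\leq m\leq(n-1)i+1$ put
\begin{equation}\label{rho}
\ell(i,m)=(n-1)i+1-m,\qquad\rho(i,m)=2(i-1)-\ell(i,m)b=i\delta-2+(m-1)b .
\end{equation}
Let $\cR$ be the set of pairs with $\ell(i,m)\geq1$ and $2(i-1)\leq\ell(i,m)a$. It does not depend on $b$ or $I$, and its elements have $m<n$. For $b$ close to $a$, we have $\rho<0$ on $\cR$, and $\rho>0$ at every other pair except $(1,n)$.

We define symmetric $m$-linear maps $F^{i,m}_\mu$, $0\leq\mu\leq1$. Write $F^i_\mu[\varphi]=\sum_mF^{i,m}_\mu(\varphi,\dots,\varphi)$ and $\dot F=\mu\partial_\mu F$, and let a prime denote the derivative in $\varphi$. The maps are determined by
\begin{equation}\label{flow}
\begin{gathered}
F^i_0[\varphi]=-1_{i=1}\chi\varphi^n+\sum_mC^{i,m}(t)\varphi^m,\\
\dot F^i_\mu[\varphi]=(F^i_\mu)'[\varphi]Y_\mu+\sum_{j=1}^{i-1}(F^{i-j}_\mu)'[\varphi]\,\cK_\mu F^j_\mu[\varphi].
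\end{gathered}
\end{equation}
Here $C^{i,m}=0$ unless $(i,m)\in\cR$ and $m$ is odd, in which case
\begin{equation}\label{counter}
C^{i,m}=-\int_0^1J_\nu c_\nu\,\frac{d\nu}{\nu},\qquad c_\nu=\bE\dot F^{i,m}_\nu(1,\dots,1).
\end{equation}
The map $\dot F^{i,m}$ involves only $F^{i,m+1}$ and the $F^j$ with $j<i$. So the definition is a recursion, increasing in $i$ and, for each $i$, decreasing in $m$.

For fixed $\sigma$ we have $\|Y_\nu\|_\nu=O(\nu^\theta)$ for some $\theta>0$, with all moments. By induction, $\dot F^{i,m}_\nu$ has norm $O(\nu^\theta)$ on bounded functions, so all the integrals converge. The same induction gives the following facts.

\begin{itemize}
\item $F^{i,m}_\mu$ is causal, and its output is supported in a fixed bounded interval of $\{t\geq0\}$. Its law is invariant under translations in $x$ and under $x\mapsto-x$.
\item $C^{i,m}$ is a continuous function of $t$ alone, and its values on $[0,T]$ do not change if $T$ is increased.
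\item $F^{i,m}$ and $C^{i,m}$ are homogeneous polynomials of degree $\ell(i,m)$ in $\sigma$. For even $m$, $F^{i,m}$ is odd in $W$ and so has mean zero.
\item $F^1_\mu[\varphi]=F^1_0[\varphi+\chi_1(1-J_\mu)X^\sigma]$. In particular, each $F^{1,m}_\mu$ is a pointwise multiplication.
\end{itemize}
The counterterms in \eqref{reg} are $C^m_\varepsilon=\sum_iC^{i,m}$, computed for $\sigma=\Psi(\varepsilon\cdot)$.

\begin{definition}\label{def size}
The \emph{size} of $(X,F)$ is the least $A$ such that, for all $\mu\leq1$ and all pairs with $\ell(i,m)\geq1$,
\begin{equation}\label{size}
\|X\|^*_{\mu,T}\leq A\mu^{-b},\qquad\|F^{i,m}_\mu(\varphi_1,\dots,\varphi_m)\|^*_\mu\leq A\mu^{\rho(i,m)}\prod_j\|\varphi_j\|_\mu .
\end{equation}
\end{definition}

\begin{theorem}\label{thm force}
There exist $\kappa>0$ and $N$ for which the following hold.

(i) Every moment of the size of $(X^\sigma,F)$ is bounded, uniformly over $\sigma$ satisfying \eqref{class}. If $\ell(i,m)=0$, the second bound in \eqref{size} holds with a deterministic constant.

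(ii) If $\sigma,\sigma'$ satisfy \eqref{class} and $|\sigma-\sigma'|\leq\eta\langle\xi\rangle^\kappa$ with $\eta\in(0,1]$, then the difference of the corresponding pairs has size at most $\eta A$, where $A$ has uniformly bounded moments.
\end{theorem}

\begin{proof}
Take $b_0\in(a,b)$ and $\kappa,r$ from Lemma \ref{lem noise}. In Steps 1--4, $\rho=\rho(i,m)$ is computed with $b_0$ in place of $b$. By \eqref{rho} and Assumption \ref{asm}, with $\gamma'=\min(\gamma,2/\alpha)>1$,
\begin{equation}\label{count}
\rho+r>0,\qquad\rho+\gamma>0\ \text{ if }m\geq1,\qquad\rho+\gamma'>0\ \text{ if }m\geq1,\ i\geq2 .
\end{equation}
For the last inequality, note that $\rho\geq2-2(n-1)b_0>-2/\alpha$. An estimate from $[\,\cdot\,]$ to $\{\cdot\}$ stays true when $N$ is increased, and we shall increase $N$ finitely many times. Below, $\kappa'>0$ is arbitrarily small, and $A$ is a random variable that depends on $\kappa'$ and has moments bounded uniformly in $\sigma$.

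For a family $(P_\mu)_{\mu\leq1}$ of $m$-linear maps, write $P\in\cO(\rho)$ if
\begin{equation}\label{O}
\{P_\mu(\varphi_1,\dots,\varphi_m)\}_\mu(z)\leq A\mu^{\rho-\kappa'}\int\prod_j[\varphi_j]_\mu(z-\mu y_j)\,w(dy).
\end{equation}
Here $w$ is a deterministic finite measure on $(\bR^{1+d})^m$, independent of $\sigma$ and $\kappa'$, with $\int|y|^\gamma dw<\infty$ and $|y|=\max_j|y_j|$. For $m=0$ the integral is replaced by $1$. Such a map extends to arguments of linear growth. Write $P\in\cV(\rho)$ if
\begin{equation}\label{V}
\big\|\{\cD_gP_\nu(\varphi_1,\dots,\varphi_m)\}_\nu\big\|_{M_\mu}\leq A\nu^{\rho-\kappa'}(\nu/\mu)^r\prod_j\|\varphi_j\|_\nu
\end{equation}
for all $\nu\leq\mu\leq1$ and all $g$. The derivative acts on the map only. We prove $F^{i,m}\in\cO(\rho)\cap\cV(\rho)$ along the recursion. This is clear for $F^{1,n}=-\chi\varphi_1\cdots\varphi_n$.

\textbf{Step 1} (the flow and the Malliavin derivative). The terms of $\dot F^{i,m}$ are obtained by inserting $Y$ into $F^{i,m+1}$, or $\cK F^{j,m_2}$ into $F^{i-j,m_1+1}$ with $m_1+m_2=m$. The exponents match:
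$$
\rho(i,m+1)-b_0=\rho(i-j,m_1+1)+2+\rho(j,m_2)=\rho(i,m).
$$
Finite $\gamma$-th moments are preserved by convolution. So Lemma \ref{lem noise} and \eqref{schauder} give $\dot F^{i,m}\in\cO(\rho)$.

Apply $\cD_g$ to one of these terms. If it falls on the outer map, use \eqref{V} for that map and the supremum norm of the inserted argument. If it falls on the inserted argument, use \eqref{O} for the outer map, followed by \eqref{CM}, or by \eqref{schauder} and \eqref{V}. This works because $\|\cdot\|_{M_\mu}$ is a translation invariant norm. Hence $\dot F^{i,m}\in\cV(\rho)$.

As $F_0$ is deterministic, $\cD_gF_\nu=\int_0^\nu\cD_g\dot F_\lambda\,d\lambda/\lambda$. By \eqref{scale}, the left side of \eqref{V} for $F^{i,m}$ is at most a constant times $A\mu^{-r}\int_0^\nu\lambda^{\rho+r-\kappa'}d\lambda/\lambda\prod_j\|\varphi_j\|_\nu$. Since $\rho+r>0$, we get $F^{i,m}\in\cV(\rho)$.

\textbf{Step 2} (pairs outside $\cR$). Let $w$ be the measure of $\dot F$. By \eqref{scale}, for $\nu=s\mu$ with $s\leq1$,
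\begin{equation}\label{up}
\{\dot F_\nu(\varphi_1,\dots,\varphi_m)\}_\mu(z)\lesssim A\nu^{\rho-\kappa'}\avg_{y'\in B_2(0)}\int\prod_j[\varphi_j]_\nu\big(z-\mu(y'+sy_j)\big)\,w(dy).
\end{equation}
If $(i,m)\notin\cR$, then $F_0^{i,m}=0$ and $\rho>0$. Use $[\varphi_j]_\nu\leq[\varphi_j]_\mu$ and integrate against $ds/s$. This gives \eqref{O} for $F^{i,m}$, with a superposition of the images of $w$ weighted by $s^{\rho/2}ds/s$. If $\ell(i,m)=0$, only pairs with $\ell=0$ enter. Then nothing is random and no $\kappa'$ is lost.

\textbf{Step 3} (expectations). Let $(i,m)\in\cR$. We claim that, for deterministic $\varphi_j$ with $\|\varphi_j\|_\mu\leq1$,
\begin{equation}\label{mean}
\|\bE F_\mu(\varphi_1,\dots,\varphi_m)\|^*_\mu\lesssim\mu^{\rho-\kappa'} .
\end{equation}
The left side vanishes for even $m$, so let $m$ be odd. Put
$$
P_\nu(\varphi_1,\dots,\varphi_m)=\bE\dot F_\nu(\varphi_1,\dots,\varphi_m)-c_\nu\varphi_1\cdots\varphi_m .
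$$
By Step 1, $\|c_\nu\|^*_\nu\lesssim\nu^{\rho-\kappa'}$, and $P\in\cO(\rho)$ with a deterministic constant. By \eqref{counter},
\begin{equation}\label{split}
\bE F_\mu(\varphi_1,\dots,\varphi_m)=\int_0^\mu P_\nu(\varphi_1,\dots,\varphi_m)\frac{d\nu}{\nu}
+\Big(\int_0^\mu(1-J_\nu)c_\nu\frac{d\nu}{\nu}-\int_\mu^1J_\nu c_\nu\frac{d\nu}{\nu}\Big)\prod_j\varphi_j .
\end{equation}
We have $|J_\nu c_\nu|\lesssim\nu^{\rho-\kappa'}$, and $\rho<0$. Next, $J$ reproduces affine functions. Moving $1-J_\nu$ to the test function and increasing $N$ by $2$, we get $\|(1-J_\nu)c_\nu\|_\mu^*\lesssim\nu^{\rho-\kappa'}(\nu/\mu)^2$, and $\rho+2>0$. So the last two integrals obey \eqref{mean}.

If $i=1$, then $P_\nu=0$. Let $i\geq2$. By definition $P_\nu(1,\dots,1)=0$. The function $P_\nu(x^k,1,\dots,1)$ is independent of $x$ by translation invariance, and it is odd in $x$ by reflection invariance. So it vanishes too.

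Fix $z=(t,x)$ and put $s=\nu/\mu$. Write $\varphi_j=\varphi_j(z)+e_j$, and let $\tilde e_j(t',x')=e_j(t',x')-\nabla_x\varphi_j(z)\cdot(x'-x)$. By Taylor's formula,
$$
[e_j]_\nu(z-\nu y)\lesssim\min\{1,s(1+|y|)\},\qquad[\tilde e_j]_\nu(z-\nu y)\lesssim\big(s(1+|y|)\big)^{\gamma'} .
$$
Expand $P_\nu$ multilinearly. The term without any $e_j$ vanishes. In a term with exactly one $e_j$, it may be replaced by $\tilde e_j$. In the other terms use $\min(1,h)^2\leq h^{\gamma'}$. Since $\gamma'\leq\gamma$, \eqref{O} gives $\{P_\nu(\varphi_1,\dots,\varphi_m)\}_\nu(z)\lesssim\nu^{\rho-\kappa'}s^{\gamma'}$. By \eqref{scale} and \eqref{count}, this proves \eqref{mean}.

\textbf{Step 4} (pairs in $\cR$). We use the Gaussian Poincar\'e inequality \cite{Pi} in the form
$$
\|Z-\bE Z\|_{L_p(\Omega)}\leq C_p\big\|\sup_g|\cD_gZ|\big\|_{L_p(\Omega)} .
$$
Combine it with \eqref{mean}, and with \eqref{V} for $\nu=\mu$. For deterministic $\varphi_j$, and deterministic $\psi$ supported in a ball of radius $7\mu$, we obtain
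\begin{equation}\label{point}
\big\|(F_\mu(\varphi_1,\dots,\varphi_m),\psi)\big\|_{L_p(\Omega)}\lesssim\mu^{\rho-\kappa'+d_\alpha}\|\psi\|_\mu\prod_j\|\varphi_j\|_\mu .
\end{equation}

Let $\mu$ be dyadic. Given $z$, take a cutoff $\vartheta$ at scale $\mu$, equal to $1$ on $B_{4\mu}(z)$ and supported in $B_{5\mu}(z)$. Split each $\varphi_j$ into $\vartheta\varphi_j$ and $(1-\vartheta)\varphi_j$.

Consider first $F_\mu(\vartheta\varphi_1,\dots,\vartheta\varphi_m)$, tested against $\psi\in C_c^\infty(B_\mu(z))$. By periodicity and the bounded time support, we may assume that $z$ is within $\mu$ of one of $O(\mu^{-d_\alpha})$ fixed grid points $z_*$. Expand $\psi$ and each $\vartheta\varphi_j$ in Fourier series on a box containing $B_{7\mu}(z_*)$. Multiply the series by a fixed cutoff that equals $1$ on $B_{6\mu}(z_*)$ and is supported in $B_{7\mu}(z_*)$. This gives expansions in fixed functions $\psi_l$, $l\in\bZ^{1+d}$, with $\|\psi_l\|_\mu\lesssim\langle l\rangle^N$. The coefficients are $O(\langle l\rangle^{-N'})$ times the scaled $C^{N'}$ norm of the expanded function, where $N'=N+d+2$. By \eqref{point}, the variable
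$$
S(\mu,z_*)=\mu^{-d_\alpha}\sum_{l_0,\dots,l_m}\prod_j\langle l_j\rangle^{-N'}\big|(F_\mu(\psi_{l_1},\dots,\psi_{l_m}),\psi_{l_0})\big|
$$
has $L_p(\Omega)$ norm $O(\mu^{\rho-\kappa'})$. Summing $p$-th moments over $z_*$ and dyadic $\mu$, with $p>d_\alpha/\kappa'$, gives $S\leq A\mu^{\rho-2\kappa'}$. After replacing $N$ by $N'$, we conclude that
$$
\{F_\mu(\vartheta\varphi_1,\dots,\vartheta\varphi_m)\}_\mu(z)\lesssim A\mu^{\rho-2\kappa'}\prod_j\avg_{B_{6\mu}(z)}[\varphi_j]_\mu ,
$$
which has the form \eqref{O}.

Every other term has an argument that vanishes on $B_{4\mu}(z)$, and in particular $m\geq1$. For such a term $F_0$ vanishes on $B_\mu(z)$, and the integrand in \eqref{up} vanishes unless $s|y|>1$. For small $\kappa'$, \eqref{count} gives
$$
\int_0^1s^{\rho-\kappa'}\int_{s|y|>1}(1+s|y|)^\gamma\,w(dy)\frac{ds}{s}\lesssim\int_0^1s^{\rho+\gamma-\kappa'}\frac{ds}{s}<\infty .
$$
So integrating \eqref{up} again gives a bound of the form \eqref{O}. For general $\mu$, integrate \eqref{up} from the nearest smaller dyadic scale. This closes the induction.

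\textbf{Step 5} (conclusion). If $\ell\geq1$, passing from $b_0$ to $b$ absorbs the loss $\kappa'$. This gives the bounds on $F$ in (i). For $X=X^\sigma$ and $t\leq T$, write
$$
X=J_1X+\int_\mu^1Y_\nu\frac{d\nu}{\nu}-\frac1nF^{1,n-1}_\mu(1,\dots,1).
$$
The modes of $X$ have variances $O(\langle\xi\rangle^{2\kappa})$ and $J$ is smooth, so $J_1X$ is bounded on $\{t\leq T\}$ with all moments. The other two terms have been estimated. This proves (i).

For (ii), put $\sigma_\zeta=\sigma'+\zeta(\sigma-\sigma')/\eta$ for $|\zeta|\leq1$. It satisfies \eqref{class} with $\Lambda+1$. The pair $(X,F)$ belonging to $\sigma_\zeta$ is a polynomial in $\zeta$ of bounded degree. Its coefficients are linear combinations of its values at finitely many fixed points, so they have size at most $A$ by (i). Compare $\zeta=\eta$ with $\zeta=0$.
\end{proof}

The last estimate of this section concerns the equation without noise.

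\begin{theorem}\label{thm liouville}
Let $u$ be a bounded distributional solution of $Lu=-u^n$ on $(-\infty,0)\times\bR^d$. If $\alpha\leq1$, or if $(n-1)(d-2)\leq4$, then $u=0$.
\end{theorem}

\begin{proof}
Since $LK=Q$, Lemma \ref{lem kernel} gives $Q_\nu u=-\cK_\nu u^n$. So $u=J_1u-\tilde K*u^n$, where $\tilde K=\int_0^1\nu^2K_\nu\,d\nu/\nu$. This kernel is causal and integrable, and $\|\tilde K(\cdot+y)-\tilde K\|_{L_1}\lesssim|y|$. Convolution with it therefore raises H\"older exponents by a fixed amount. By iteration, all derivatives of $u$ are bounded on $\{t\leq0\}$ in terms of $\sup|u|$.

\textbf{Case 1}. Let $\alpha\leq1$, and suppose that $M=\sup u>0$. A limit of translates of $u$ is a solution that attains the maximum $M$ at the origin. There $D^\alpha_tu\geq0$, by \eqref{marchaud} if $\alpha<1$, and $\Delta u\leq0$. This contradicts $Lu=-M^n$. The same argument applies to $-u$.

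\textbf{Case 2}. Let $\theta=\alpha-1\in(0,1)$. Put
$$
v=\partial_tu,\qquad e=\frac{|\nabla u|^2}2+\frac{u^{n+1}}{n+1},\qquad\Theta(t)=c_\theta\int_0^\infty\frac{(v(t)-v(t-h))^2}{h^{1+\theta}}\,dh .
$$
Multiplying the equation by $v$ and using \eqref{marchaud}, we get
\begin{equation}\label{energy}
\tfrac12D^\theta_t(v^2)+\tfrac12\Theta+\partial_te=\operatorname{div}(v\nabla u).
\end{equation}
Let $\psi(t)=1_{t\leq0}(1+|t+1|)^{-1-\theta}$ and $\zeta(x)=e^{-\langle x\rangle}$, and write $\langle g\rangle_\psi=\iint g\psi\zeta\,dxdt$. All such integrals below are finite, and the constants do not depend on $u$. For $t<0$ we have
\begin{equation}\label{weight}
\psi(t+h)\leq(1+Ch)\psi(t)\quad(0<h\leq1),\qquad\int_1^\infty\frac{\psi(t+h)}{h^{1+\theta}}\,dh\leq C\psi(t).
\end{equation}
Moving the difference in \eqref{marchaud} onto $\psi$, we deduce $\langle D_t^\theta(v^2)\rangle_\psi\geq-C\langle v^2\rangle_\psi$. Also $|\psi'|\leq2\psi$ on $t<0$, $\psi'\leq-\psi/2$ on $(-1,0)$, and $|\nabla\zeta|\leq\zeta$. Put $E=\int e(0,x)\zeta\,dx$. Integrate \eqref{energy} against $\psi\zeta$, and absorb the flux term by Young's inequality. We obtain
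\begin{equation}\label{en1}
E+\langle\Theta\rangle_\psi+\langle e\rangle_\psi\lesssim\langle v^2\rangle_\psi+\langle e1_{t<-1}\rangle_\psi .
\end{equation}

To bound the last term, let $\tilde\psi=\min(1,|t|)\psi$. This function is Lipschitz on $\bR$ and $|\tilde\psi'|\lesssim\psi$. Multiply the equation by $\tilde u\zeta$, where $\tilde u=u\tilde\psi$. Since $|\Delta\zeta|\lesssim\zeta$,
$$
\langle e1_{t<-1}\rangle_\psi\lesssim\langle u^2\rangle_\psi+\iint_{t<0}\zeta|v(t)|\int_0^\infty\frac{|\tilde u(t)-\tilde u(t+h)|}{h^{1+\theta}}\,dh\,dxdt .
$$
For $h\leq1$ the numerator is at most $C\int_t^{t+h}(|u|+|v|)\psi$, and $\int_0^1h^{-\theta}dh<\infty$. For $h>1$ it is at most $(|u|\psi)(t)+(|u|\psi)(t+h)$. By the Cauchy--Schwarz inequality and \eqref{weight},
\begin{equation}\label{en2}
\langle e1_{t<-1}\rangle_\psi\lesssim\langle u^2\rangle_\psi+\langle v^2\rangle_\psi .
\end{equation}

For $h_0\in(0,1)$ we have
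$$
v(t)=\frac{u(t)-u(t-h_0)}{h_0}+\frac1{h_0}\int_0^{h_0}(v(t)-v(t-h))\,dh .
$$
Hence $\langle v^2\rangle_\psi\lesssim h_0^{-2}\langle u^2\rangle_\psi+h_0^\theta\langle\Theta\rangle_\psi$. Fix $h_0$ small and combine this with \eqref{en1} and \eqref{en2}. We get $E+\langle\Theta\rangle_\psi+\langle e\rangle_\psi\lesssim\langle u^2\rangle_\psi$. Since $n+1>2$ and $\langle1\rangle_\psi<\infty$, Young's inequality gives the universal bound $E+\langle\Theta\rangle_\psi\leq C$.

Apply this bound to the solutions $R^{a_*}u(Rz)$. For every $R>0$,
\begin{equation}\label{universal}
\int_{|x|<R}e(0,x)\,dx+\int_{-R^{2/\alpha}}^0\int_{|x|<R}\Theta\,dxdt\leq CR^{d-2-2a_*}.
\end{equation}
If $(n-1)(d-2)<4$, the exponent is negative, so $u(0,\cdot)=0$. Translating in time gives $u=0$.

Let $(n-1)(d-2)=4$. Then $\Theta$ is integrable on the half-space, and its integral is invariant under scaling. Suppose $u\neq0$. Put $M(t)=\sup_{t'\leq t}\|u(t')\|_{L_\infty}$ and $t_*=\inf\{t:M(t)>0\}\geq-\infty$. Take $t_k\downarrow t_*$, and points $z_k\in\{t\leq t_k\}$ with $|u(z_k)|\geq M(t_k)/2$. The integral of $\Theta$ over $\{t\leq t_k\}$ tends to zero, because $\Theta=0$ for $t<t_*$. Rescale $u$ around $z_k$ with $R^{a_*}=1/M(t_k)$. A subsequence converges to a solution that is bounded by $1$, is nonzero at the origin, and has $\Theta=0$. Its time derivative is then constant in $t$, and so is zero by boundedness. Thus it is a nonzero bounded solution of $\Delta u=u^n$, which Case 1 excludes.
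\end{proof}

\section{Proof of Theorem \ref{thm main}}

The argument is pathwise, and $N$ is now fixed. About $U$ we use only that it is periodic and that, for some $\gamma_0\in((n-1)b,2]$,
\begin{equation}\label{U}
\sup_{t\leq T}|U|\leq A,\qquad\|Q_\mu U\|_{\mu,T}\leq A\mu^{\gamma_0}\quad(\mu\leq1).
\end{equation}
This implies that $U$ is uniformly continuous. For the function $U$ of Section 2, \eqref{U} holds with $\gamma_0=2$ and $A\lesssim\|u_0\|_{C^2}+\|v_0\|_{C^2}$. Indeed, $Q$ annihilates affine functions and $Q_\mu G=\mu^2K_\mu$. We say that the \emph{data} $(U,X,F)$ have size at most $A$ if \eqref{size} and \eqref{U} hold.

Let $u$ be a solution on $\{t\leq T'\}$, where $T'\leq T$. Put $u_\nu=J_\nu u$ and $F_\nu=\sum_{i\leq I}F^i_\nu$. Unless stated otherwise, norms are taken on $\{t\leq T'\}$, and we drop $T'$ from the notation. The bounds on $F$ and $\cK$ hold in these norms. To see this, extend the arguments of $F$ across $t=T'$ by the operator of \cite{Se}, and use causality.

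Define $R_\nu=f-F_\nu[u_\nu]$. It is bounded, and it tends to zero uniformly as $\nu\to0$. By \eqref{mild} and \eqref{flow},
\begin{align}
\nu\partial_\nu u_\nu&=-(Y_\nu+Q_\nu U+\cK_\nu f),\label{uflow}\\
\nu\partial_\nu R_\nu&=\sum_{\substack{i,j\leq I\\ i+j>I}}(F^i_\nu)'[u_\nu]\,\cK_\nu F^j_\nu[u_\nu]+F_\nu'[u_\nu](Q_\nu U+\cK_\nu R_\nu).\label{Rflow}
\end{align}

By \emph{rescaling by $\mu\leq1$} we mean replacing $u,U,X$ by $\mu^{a_*}u(\mu z)$ and so on, replacing $f$ by $\mu^{a_*+2}f(\mu z)$, and transforming $F$ accordingly. Rescaling and translation preserve \eqref{uflow} and \eqref{Rflow}. They change the period, $T$ and the initial time, none of which enters the constants in Lemma \ref{lem remainder}. The constant in the bound on $F^{i,m}$ is multiplied by $\mu^{\ell(i,m)(a_*-b)}$. Hence the rescaled data have size at most $A\mu^{a_*-b}$, and the bounds for $\ell=0$ are unchanged.

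\begin{lemma}\label{lem remainder}
Suppose that the (rescaled) data have size at most $A\leq1$, and that $\|u_\nu\|_\nu\leq\nu^{-b}$ for all $\nu\leq1$. Then there is $\theta>0$ such that, for $\nu\leq1$,
\begin{gather}
\|R_\nu\|_\nu^*\lesssim\nu^\theta,\qquad\|f\|_\nu^*\lesssim\nu^{-nb},\label{r1}\\
\|f+\chi u_\nu^n\|^*_\nu\lesssim\nu^\theta+\nu^2\|u_\nu\|_\nu^{2n-1}+A\nu^{-nb},\label{r2}\\
\|u_\nu\|_\nu\lesssim1+\int_\nu^1\big(\|Y_\lambda\|_\lambda+\lambda^2\|F_\lambda[0]\|^*_\lambda\big)\frac{d\lambda}\lambda\lesssim1+A\nu^{-b}.\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{size},
\begin{equation}\label{Fi}
\|F^i_\nu[u_\nu]\|_\nu^*\lesssim\nu^{i\delta-2-b},\qquad\|(F^i_\nu)'[u_\nu]\varphi\|_\nu^*\lesssim\nu^{i\delta-2}\|\varphi\|_\nu .
\end{equation}
Let $\theta=\min\{(I+1)\delta-2-b,\ \gamma_0-(n-1)b\}>0$. Integrate \eqref{Rflow} from $0$, and use \eqref{scale} and \eqref{schauder}. We get
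$$
\|R_\nu\|^*_\nu\lesssim\int_0^\nu\big(\lambda^\theta+\lambda^\delta\|R_\lambda\|^*_\lambda\big)\frac{d\lambda}\lambda .
$$
Gronwall's inequality gives the first bound in \eqref{r1}. The second follows from $f=F_\nu[u_\nu]+R_\nu$, because $\delta-2-b=-nb$.

In $F_\nu[u_\nu]$, the terms with $\ell\geq1$ contribute $O(A\nu^{-nb})$. The term $(1,n)$ is $-\chi u_\nu^n$. The remaining terms with $\ell=0$ are $O(\nu^{2(i-1)}\|u_\nu\|_\nu^{(n-1)i+1})$ with $i\geq2$, and $\nu^2\|u_\nu\|_\nu^{n-1}\leq1$. This proves \eqref{r2}.

Finally, $\|f\|^*_\lambda\lesssim\|F_\lambda[0]\|^*_\lambda+\lambda^{\delta-2}\|u_\lambda\|_\lambda+\lambda^\theta$. Integrate \eqref{uflow} from $\nu$ to $1$ and apply Gronwall's inequality with the integrable coefficient $\lambda^{\delta-1}$. This gives the first inequality in \eqref{r3}. The second holds because $\|Y_\lambda\|_\lambda\lesssim A\lambda^{-b}$ and $\lambda^2\|F_\lambda[0]\|^*_\lambda\lesssim A\lambda^{\delta-b}$.
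\end{proof}

\begin{lemma}\label{lem apriori}
There is a constant $A_0\in(0,1]$ with the following property. Let the data have size at most $A\geq1$, and put $\mu_0=(A_0/A)^{1/(a_*-b)}$. Then, after rescaling by $\mu_0$, every solution on any $\{t\leq T'\}$, $T'\leq T$, satisfies the hypotheses of Lemma \ref{lem remainder}.
\end{lemma}

\begin{proof}
The function $\mu\mapsto\mu^{a_*-b}\sup_{\nu\leq\mu}\nu^b\|u_\nu\|_\nu$ is continuous. It tends to $0$ as $\mu\to0$, because $u$ is bounded. We must show that it is at most $1$ at $\mu_0$. If not, it equals $1$ at some smaller $\mu$, and we rescale by that $\mu$. So if no $A_0$ works, there are rescaled solutions $u^k$, with data of size at most $A_k\to0$, such that
$$
\sup_{\nu\leq1}\nu^b\|u^k_\nu\|_\nu=1 .
$$
By \eqref{r3}, $\nu^b\|u^k_\nu\|_\nu\lesssim\nu^b+A_k$. Hence, for large $k$, the supremum is attained at some $\nu_k$ bounded away from $0$. After translating and passing to a subsequence, we may assume that $\nu_k\to\nu_*>0$, that all our bounds hold on $\{t\leq0\}$, and that for a fixed $\fa$
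\begin{equation}\label{nonzero}
|D^\fa_{\nu_k}J_{\nu_k}u^k(0)|\geq1/2 .
\end{equation}

We have
$$
u^k=J_1u^k+(1-J_1)(U^k+X^k)+\tilde K*f^k,
$$
with the integrable causal kernel $\tilde K$ from the proof of Theorem \ref{thm liouville}. By \eqref{r1}, $u^k$ and $f^k$ are bounded in $\|\cdot\|^*_1$, while $\|U^k+X^k\|_1^*\to0$. Along a subsequence, $u^k\to u$ and $f^k\to f$ as distributions on $\{t<0\}$. For each $\nu$, $J_\nu u^k\to J_\nu u$ locally uniformly on $\{t\leq0\}$, with all derivatives. We may pass to the limit in $L(u^k-U^k-X^k)=f^k$, because $L^*\psi$ and its derivatives are $O(|t|^{-1-\alpha})$ for each test function $\psi$. Thus $Lu=f$.

By \eqref{r3}, $\limsup_k\|u_\nu^k\|_\nu\leq C$ for every $\nu$. So $u$ is a bounded function. We may assume that the indicators $\chi^k$ converge almost everywhere on $\{t<0\}$ to an indicator $\chi^\infty$. In \eqref{r2}, let first $k\to\infty$ and then $\nu\to0$. We obtain $f=-\chi^\infty u^n$. Before the initial time $u^k=U^k$, which tends to zero uniformly, so $\chi^\infty u=u$. Therefore $Lu=-u^n$, and $u=0$ by Theorem \ref{thm liouville}. This contradicts \eqref{nonzero}.
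\end{proof}

\begin{lemma}\label{lem stability}
Consider two sets of data of size at most $A\geq1$ whose difference has size at most $\eta A$. If both have solutions on $\{t\leq T\}$, then the difference of the nonlinear terms has $\cC^{-nb}(T)$ norm at most $C(A,T)\eta$.
\end{lemma}

\begin{proof}
Rescale both problems by $\mu_0$. Then Lemma \ref{lem remainder} applies to both, and the difference of the data has size at most $\eta$. A bar will denote the difference of corresponding objects. For a small $\nu_1$ to be chosen, put
$$
y(t)=\sup_{\nu\leq\nu_1}\nu^b\|\bar u_\nu\|_{\nu,t}\leq2 .
$$
The maps with $\ell=0$ are the same in both problems. By multilinearity, for $\nu\leq\nu_1$ the differences of the quantities in \eqref{Fi} satisfy the same bounds on $\{t'\leq t\}$, with the extra factor $y(t)+\eta$. Subtract the two equations \eqref{Rflow} and argue as for \eqref{r1}. With constants independent of $\nu_1$, we get
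\begin{equation}\label{diff}
\|\bar R_\nu\|^*_{\nu,t}\lesssim\nu^\theta(y(t)+\eta),\qquad\|\bar f\|^*_{\nu,t}\lesssim\nu^{-nb}(y(t)+\eta),\qquad\nu\leq\nu_1 .
\end{equation}
Now \eqref{uflow} gives
$$
\nu^b\|\bar u_\nu\|_{\nu,t}\lesssim\|\bar u_{\nu_1}\|_{\nu_1,t}+\eta+y(t)\,\nu^b\int_\nu^{\nu_1}\lambda^{\delta-b}\frac{d\lambda}\lambda .
$$
The last term is $O(\nu_1^\delta)y(t)$. Fix $\nu_1$ so small that it can be absorbed.

Next, $\bar u_{\nu_1}=J_{\nu_1}(\bar U+\bar X)+GJ_{\nu_1}\bar f$, and $J_{\nu_1}\bar f$ vanishes for $t<0$. By \eqref{G} and \eqref{diff},
$$
y(t)\leq C\eta+C\int_0^t(t-s)^{\alpha-1}(y(s)+\eta)\,ds .
$$
The fractional Gronwall inequality \cite{YGD} gives $y\leq C(A,T)\eta$ up to the rescaled final time. We conclude by \eqref{diff}, and by \eqref{scale} for the larger scales.
\end{proof}

\textbf{Proof of Theorem \ref{thm main}}.

\textbf{1. Global existence}. Fix $\varepsilon$. By Theorem \ref{thm force}, the data almost surely have finite size. By \eqref{G} and the contraction principle, \eqref{mild} has a unique local solution, which can be continued as long as it stays bounded. Rescale by $\mu_0$ and apply Lemma \ref{lem apriori} and the first inequality in \eqref{r3}. For fixed $\varepsilon$ we have $\|Y_\lambda\|_\lambda=O(\lambda^{\theta'})$ with some $\theta'>0$, and $F_\lambda[0]$ is bounded. So the integral in \eqref{r3} is bounded uniformly in $\nu$ and $T'$. Letting $\nu\to0$, we bound $\sup_{t\leq T'}|u_\varepsilon|$ independently of $T'\leq T$. Since $T$ is arbitrary, (i) follows.

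\textbf{2. Moments}. Let $A\geq1$ bound the size of the data. Undoing the rescaling in \eqref{r1}, we get
\begin{equation}\label{moment}
\|f_\varepsilon\|_{\cC^{-nb}(T)}\lesssim\mu_0^{-a_*-2}\lesssim A^{(a_*+2)/(a_*-b)} .
\end{equation}
For $f$ vanishing on $t<0$, write
$$
Gf=GJ_1f+\int_\mu^1\cK_\nu f\,\frac{d\nu}\nu+\Big(\int_0^\mu\nu^2K_\nu\frac{d\nu}{\nu}\Big)*f .
$$
The last kernel is causal and has $L_1$ norm $O(\mu^2)$. Since $2-nb>-b$, \eqref{G} and \eqref{schauder} show that $G$ is bounded from $\cC^{-nb}(T)$ to $\cC^{-b}(T)$ on such $f$. If $nb<2$, letting $\mu\to0$ shows that it is bounded into $C([0,T]\times\bT^d)$. With Theorem \ref{thm force} (i), this gives the estimate in (ii), uniformly in $\varepsilon$.

\textbf{3. Convergence}. For two cutoffs $\Psi,\Psi'$ we have
$$
|\Psi(\varepsilon\xi)-\Psi'(\varepsilon'\xi)|\leq\big(|\Psi(0)-\Psi'(0)|+C\varepsilon^\kappa+C\varepsilon'^{\,\kappa}\big)\langle\xi\rangle^\kappa .
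$$
Take $\Psi'=\Psi$. By Theorem \ref{thm force} (ii) and Lemma \ref{lem stability}, $X_\varepsilon$ and $f_\varepsilon$ are Cauchy in probability. By the moment bounds they converge in every $L_p(\Omega)$. The mapping properties of $G$ now give (ii) and (iii).

The same comparison with $\Psi'(0)=\Psi(0)$ shows that the limit depends only on $\Psi(0)$. Comparing multiples of one cutoff, and different initial data, gives the continuity in (iv). Finally, for $\Psi=0$ all counterterms vanish, because they are homogeneous of positive degree in $\sigma$. This completes the proof. \qed

\section{Application to white noise and L\'evy forcing}

We first list what Theorem \ref{thm main} gives in three standard cases.

(a) \emph{White noise forcing}. Let $\beta=1$, so that $\alpha>1/2$ and $a=d/2-2+1/\alpha$. The equation
$$
\partial^\alpha_tu=\Delta u-u^3+\dot W
$$
is globally well posed after renormalization for
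$$
d=2,\ \tfrac12<\alpha\leq1;\qquad d=3,\ \tfrac23<\alpha<2;\qquad d=4,\ 1<\alpha<2 .
$$
These are all the cases with $d\leq4$ in which it is singular and subcritical. The number of divergences is unbounded as $\alpha$ decreases to the left endpoint of each range. For $d=4$ that endpoint is the critical dynamical $\Phi^4_4$ equation.

(b) \emph{Free field regularity}. Let $\beta=(1+\alpha)/2$. Then $a=d/2-1$, so $X$ has the regularity of the Gaussian free field for every $\alpha$. Assumption \ref{asm} holds for all $\alpha\in(0,2)$ if $d=2$ and $n$ is any odd power, and also if $d=n=3$. This gives global time-fractional versions of the dynamical $\Phi^{n+1}_2$ and $\Phi^4_3$ models throughout the range between the elliptic and the hyperbolic equation.

(c) \emph{Integrated noise}. Let $\beta\leq1/2$. Then $d_0=4$, the largest value it can take. The cubic equation is covered for $d=4$ and all $\alpha\in(0,2)$, and for $d=5$ and $\alpha\leq1$.

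Now we add a jump term of the kind studied in \cite{KP}. Let $Z^k$ be L\'evy processes, and let
$$
M(t,x)=1_{t>0}\sum_k\int_0^th^k(s,x)\,dZ^k_s
$$
be periodic in $x$, jointly measurable, and almost surely bounded on $[0,T]\times\bT^d$ for every $T$. For example, one may take a finite sum $\sum_kh^k(x)Z^k_t$ with bounded $h^k$. Neither moments of the $Z^k$ nor independence from $W$ are needed.

\begin{theorem}
Let Assumption \ref{asm} hold, and let
$$
0\leq\beta_2<\alpha\big(1-(n-1)a/2\big).
$$
Add $\partial_t^{\beta_2}M$ to the right side of \eqref{reg}, and keep the same counterterms. Then the solutions $u_\varepsilon$ exist for all times. They converge in probability in $\cC^{-b}(T)$, for all $b>a$ and $T$, to a limit that depends on $\Psi$ only through $\Psi(0)$. If $\sup_{[0,T]\times\bT^d}|M|$ has all moments, the convergence holds in every $L_p(\Omega)$.
\end{theorem}

\begin{proof}
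The new term replaces $U$ by $U+V$, where $V=GD_t^{\beta_2}M$. Put $\gamma_0=2-2\beta_2/\alpha$, so that $\gamma_0>(n-1)b$ for $b$ close to $a$. By Lemma \ref{lem kernel},
$$
\|Q_\mu V\|_{\mu,T}\lesssim\mu^{\gamma_0}\sup_{t\leq T}|M| .
$$
The kernel $D_t^{\beta_2}J$ is causal and integrable. So \eqref{G} bounds $J_1V=G\big((D_t^{\beta_2}J)*M\big)$ by the same supremum. Since $V=J_1V+\int_0^1Q_\mu V\,d\mu/\mu$, the function $U+V$ satisfies \eqref{U}, with a random constant. Section 4 is pathwise and uses nothing else about $U$, so it applies. The moment statement follows from \eqref{moment}.
\end{proof}

\end{document}
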